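\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{The Isomorphism Problem for Group Algebras and Hecke Algebras of Coxeter Groups is Unsolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\noindent{\bf Proof:} }
\begin{document}
\maketitle

\section{Introduction.}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order of $st$. Its {\it diagram} $V$ has vertex set $S$ and an edge labeled $m_{st}$ between distinct $s$ and $t$ whenever $m_{st}<\infty$. We write $W=W(V)$.

For a commutative ring $k$ and $q\in k$, the {\it Hecke algebra} $H_k(V)$ is the $k$-algebra with generators $T_s$ ($s\in S$), the relations $(T_s-q)(T_s+1)=0$, and the braid relations of $V$. For $q=1$ it is the group algebra $kW$. The full group $C^*$-algebra is denoted by $C^*(W)$.

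One can decide from two diagrams whether their groups are isomorphic. When one of the groups is even this is a theorem of Mihalik \cite{Mi}, based on work of Bahls \cite{B} and on the diagram twists of \cite{BMMN}. The general case was recently settled by Fioravanti \cite{F}, who proved the twist conjecture, to which the problem had been reduced in \cite{HM} and \cite{MM}.

A twist conjugates part of a diagram by the longest element of a finite standard subgroup. In an algebra there are many more units by which one can conjugate. This leads to the following question.

\medskip

{\bf The Algebra Isomorphism Question:} Given two Coxeter diagrams, are their group algebras (Hecke algebras, group $C^*$-algebras) isomorphic?

\medskip

For finite $W$ the Hecke algebra at a generic parameter is described by Tits' deformation theorem. In the right-angled case it does not depend on $q$ (see \cite{CKL}), and Raum and Skalski \cite{RS} studied the classification of its completions by $K$-theory. For arbitrary finitely presented groups the corresponding question is unsolvable simply because triviality of the group is undecidable. No argument of that kind is available for Coxeter groups.

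We show that the question is nevertheless unsolvable. A linear system over $\Z/2$ has a finitely presented {\it solution group} $\Gamma$ with a distinguished central element $J$, and Slofstra \cite{S} proved that no algorithm decides whether $J=1$. Our main theorem transfers this to Coxeter diagrams.

\begin{theorem}\label{T1}
There is an algorithm that takes a linear system over $\Z/2$ and produces two diagrams $V_1$ and $V_2$, with all edges labeled $2$ or $3$, such that the following are equivalent. In {\rm(ii)}, $k$ is any fixed nonzero commutative ring and $q\in k$ any fixed element such that $2$, $q$ and $q+1$ are invertible.
\begin{enumerate}
\item[(i)] $J=1$ in the solution group.
\item[(ii)] The $k$-algebras $H_k(V_1)$ and $H_k(V_2)$ are isomorphic.
\item[(iii)] The $C^*$-algebras $C^*(W(V_1))$ and $C^*(W(V_2))$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C2}
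No algorithm decides whether two Coxeter diagrams have isomorphic
\begin{enumerate}
\item[(a)] group algebras over a given field of characteristic other than $2$;
\item[(b)] Hecke algebras over such a field, at a given parameter $q\ne 0,-1$ (for instance, generic Hecke algebras over $\mathbb Q(q)$);
\item[(c)] full group $C^*$-algebras.
\end{enumerate}
\end{corollary}

So Coxeter groups form a class in which isomorphism of groups is decidable and isomorphism of group algebras is not. In particular the twist theorem has no effective analogue for these algebras. Our method says nothing about $\Z W$, characteristic $2$, or reduced $C^*$-algebras.

Besides \cite{S}, the proof uses Mihailova's fiber product \cite{M}. We use it in the form familiar from non-local games, where the absence of a perfect strategy means that $1$ lies in a one-sided ideal \cite{CLS,BHK}. See \cite{FNT,MSZ} for other computability questions about group algebras of products. Obtaining isomorphic group rings from a unit that induces a non-inner automorphism is an idea of Mazur \cite{Ma} and of Roggenkamp and Zimmermann \cite{RZ}.

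\section{Preliminaries.}

From now on every edge of a diagram is labeled $2$ or $3$. A diagram is {\it right-angled} if all labels are $2$. A {\it clique} is a set of vertices any two of which are joined by an edge labeled $2$. The {\it join} of diagrams is their disjoint union together with an edge labeled $2$ between any two vertices from different diagrams.

\medskip

\noindent {\bf (1) Idempotents.} Let $\Lambda=\Z[\frac12,q,q^{-1},(q+1)^{-1}]$. In $H_\Lambda(V)$ put
$$p_s=\frac{q-T_s}{q+1},\qquad \bar s=1-2p_s,\qquad \lambda=\frac{q}{(q+1)^2}.$$
The defining relations say that each $p_s$ is idempotent, that $p_s$ and $p_t$ commute if $m_{st}=2$, and that
\begin{equation}\label{braid}
p_sp_tp_s-\lambda p_s=p_tp_sp_t-\lambda p_t\qquad\hbox{if } m_{st}=3.
\end{equation}
For a right-angled subdiagram $\Delta$, the map $s\mapsto\bar s$ gives a homomorphism $\Z[\frac12]W(\Delta)\to H_\Lambda(V)$.

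A {\it sign vector} on a clique $P$ is a map $\chi:P\to\{\pm1\}$. The elements
$$e_\chi=\prod_{s\in P}\frac{1+\chi(s)\bar s}{2}$$
are orthogonal idempotents with sum $1$. Two sign vectors are {\it adjacent} if they differ at exactly one vertex.

For an idempotent $e$ of a ring $R$, let $[e]$ be the class of $eR$ in the monoid of isomorphism classes of finitely generated projective right modules. We write $x\le y$ if $y=x+z$ for some $z$. This monoid need not be cancellative, and the whole construction depends on that.

\medskip

\noindent {\bf (2) Settings and Supports.} We treat two kinds of {\it setting} together. In an {\it algebraic} setting, $k$ is a field of characteristic other than $2$, $q\neq 0,-1$, and $R(V)=H_k(V)$. In the {\it unitary} setting, $q=1$ and $R(V)=C^*(W(V))$. There, modules are unitary representations, idempotents are orthogonal projections, direct sums and complements are orthogonal, isomorphisms of spaces are unitary, and ``countable dimension'' means separable.

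In either case, a {\it $V$-module} is a space with idempotents $p_s$ satisfying the relations in (1). For right-angled $V$ this is just a representation of $W(V)$ by the involutions $\bar s$. The {\it support} of a module $E$ on a clique $P$ is the set of sign vectors $\chi$ on $P$ with $e_\chi E\ne0$. It is {\it full} if it contains every sign vector.

\medskip

\noindent {\bf (3) Solution Groups.} Given a linear system over $\Z/2$, let $W_0$ be the right-angled Coxeter group on its variables in which two variables commute if they occur in a common equation. The solution group $\Gamma$ is the quotient of $W_0\times\langle J: J^2\rangle$ by the relators $J^bx_1\cdots x_r$, one for each equation $x_1+\cdots+x_r=b$. It is undecidable whether $J=1$ in $\Gamma$ (\cite[Corollary 3.3]{S}, together with \cite{CLS}).

If $r>4$, we may add to $W_0$ a generator $z$ commuting with $x_1,\ldots,x_r$ and replace the relator by $zx_1x_2$ and $J^bzx_3\cdots x_r$. This does not change $\Gamma$. So we assume that each relator involves at most four generators of $W_0$, and that these form a clique.

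\medskip

\noindent {\bf (4) $K$-theory of Amalgams.} If a ring $R$ is the coproduct of faithful rings $R_i$ over a finite product of fields, then $K_0(R)$ is generated by the images of the groups $K_0(R_i)$ (Bergman \cite[\S2]{Be}). The same holds for a full amalgamated free product of separable unital $C^*$-algebras over a finite-dimensional subalgebra, by Thomsen's six-term exact sequence \cite{T}.

\section{A Reduction and Outline}

We deduce Theorem \ref{T1} from two statements. The first says that it is undecidable whether a symmetry of a clique is induced by a unit, and that failure can be seen in supports.

\begin{theorem}\label{T3}
From a linear system one can compute a diagram $A$, a clique $C$ of $A$ and a transposition $\alpha$ of $C$ with the following properties.
\begin{enumerate}
\item[(i)] If $J=1$, then $[e_\chi]=[e_{\chi\circ\alpha}]$ over $H_\Lambda(A)$ for every sign vector $\chi$ on $C$.
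\item[(ii)] If $J\ne1$, then in every setting there is an $A$-module whose support $\Sigma$ on $C$ is such that $\Sigma\circ\alpha$ is not the support of any $A$-module.
\end{enumerate}
\end{theorem}

The second statement makes supports visible in the abstract algebra. For a diagram $K$ with a clique $C$, let $K^{N}$ be obtained by adding two new cliques $B_1$ and $B_2$ of size $N$, and joining each of their vertices to each vertex of $C$ by an edge labeled $2$. Let $\nu(K)$ be the number of sets that occur, in the given setting, as the support on $C$ of a $K$-module.

\begin{proposition}\label{P4}
Suppose $K_1$ and $K_2$ each have $v$ vertices and contain a clique $C$. There is an integer $N$, computable from $v$, such that in every setting $R(K_1^N)\cong R(K_2^N)$ implies $\nu(K_1)=\nu(K_2)$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{T1}:} Glue two copies of $A$ along $C$, by the identity to get $K_1$ and by $\alpha$ to get $K_2$. In both cases we name the vertices of $C$ as in the first copy. Put $V_i=K_i^N$, with $N$ as in Proposition \ref{P4}.

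Suppose $J=1$, and write $H=H_\Lambda(A)$. For each $\chi$ choose $u_\chi\in e_{\chi\circ\alpha}He_\chi$ inducing an isomorphism $e_\chi H\to e_{\chi\circ\alpha}H$. Then $u=\sum u_\chi$ is a unit and $ue_\chi u^{-1}=e_{\chi\circ\alpha}$. Hence $uT_cu^{-1}=T_{\alpha(c)}$ for $c\in C$. Define $H_\Lambda(V_1)\to H_\Lambda(V_2)$ to be conjugation by $u$ on the second copy of $H$, and the identity on the first copy and on the generators from $B_1\cup B_2$. This respects the gluing, and the same recipe with $u^{-1}$ gives an inverse. Specializing proves (ii). In a $C^*$-algebra, projections with the same class are related by a partial isometry. So in $C^*(W(A))$ we can take $u$ unitary, and (iii) follows in the same way.

Suppose $J\ne1$. An isomorphism as in (ii) passes to a residue field of $k$, so it is enough to show that $R(V_1)\not\cong R(V_2)$ in each setting. The supports on $C$ of $K_1$-modules are exactly those of $A$-modules, since both copies of $A$ may act in the same way. If $\Sigma$ is the support of a $K_2$-module, then both $\Sigma$ and $\Sigma\circ\alpha$ are supports of $A$-modules. By Theorem \ref{T3}(ii), $\nu(K_2)<\nu(K_1)$, and Proposition \ref{P4} applies. $\bullet$

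\medskip

Proposition \ref{P4} is proved in Section 4. In Section 5 we show how to make two cliques conjugate without losing modules. In Section 6 we turn $J=1$ into an inequality between projective modules, involving a number of summands that is known in advance. In Section 7 this inequality provides the room needed to cancel a summand, which proves Theorem \ref{T3}.

\section{Counting Supports}

Fix a setting. Let $K$ be a diagram with $v$ vertices and a clique $C$. Put
$$n=3^{v^2},\qquad d=5^{vn^2},$$
and let $N$ be least such that $M=2^N>(d\cdot n!)^4$. Write $R_0=R(K)$ and $R=R(K^N)$. We prove Proposition \ref{P4} by recovering $\nu(K)$ from the algebra $R$ and the numbers $n$ and $M$.

A finite-dimensional $R$-module has a {\it rank function} $K_0(R)\to\Z$, which sends an idempotent matrix to its rank on the module. Let $\mathcal D$ be the set of rank functions of $n$-dimensional $R$-modules, and define $\mathcal D_0$ in the same way for $R_0$.

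\begin{lemma}\label{L5}
Some $n$-dimensional $K$-module has full support on $C$, and $|\mathcal D_0|\le d$.
\end{lemma}

\pf In an algebraic setting, let $E$ have a basis $a_s$ indexed by the vertices. Choose functionals $b_s$ with $b_s(a_s)=1$, with $b_s(a_t)b_t(a_s)=\lambda$ if $m_{st}=3$, and with $b_s(a_t)=0$ for all other $t\ne s$. Then $p_s(x)=b_s(x)a_s$ makes $E$ a $K$-module. As in \cite{CIK}, the operators $q^{1-j}\bigwedge^jT_s$ make $\bigwedge^jE$ a $K$-module. The wedge of the $a_c$ over a subset of $C$ has sign $-1$ exactly on that subset. So $\bigwedge E$ has full support, and its dimension is $2^v\le n$.

For the unitary setting, take $E$ with $k=\mathbb F_3$ and $q=1$. This gives a homomorphism $W(K)\to GL_v(\mathbb F_3)$ that is injective on $\langle C\rangle$. The complex regular representation of the image has full support and dimension at most $n$. In either case, add one-dimensional modules to reach dimension $n$.

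The $n$-dimensional modules form an algebraic set defined by equations of degree at most $3$ in $vn^2$ variables (real variables in the unitary setting). The rank of an idempotent is locally constant on this set. The number of components is at most $d$, by B\'ezout's theorem over $\bar k$, or by \cite{Mil} over $\mathbb R$. $\bullet$

\medskip

For a sign vector $\chi$ on $C$, $j\in\{1,2\}$ and a sign vector $\beta$ on $B_j$, put $e_{\chi j\beta}=e_\chi e_\beta$. The algebra $R$ is the amalgam of $R_0$, $R(C\cup B_1)$ and $R(C\cup B_2)$ over $R(C)$, which embeds in $R_0$ by Lemma \ref{L5}. By \S2(4), $K_0(R)$ is generated by the image of $K_0(R_0)$ and the classes of the $e_{\chi j\beta}$.

To extend a $K$-module $E$ to $K^N$ is to choose, for each $\chi$ and $j$, a decomposition of $e_\chi E$ into $M$ summands indexed by $\beta$. Therefore an element of $\mathcal D$ is the same as an element $\tau_0\in\mathcal D_0$ together with, for each $\chi$ and $j$, a multiset of $\tau_0(e_\chi)$ sign vectors $\beta$. The number of multisets of size $a$ lies between $M^a/a!$ and $M^a$.

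A {\it flip at $\chi$} is a homomorphism $K_0(R)\to\Z$ that takes the values $1$ and $-1$ on $e_{\chi j\beta}$ and $e_{\chi j\beta'}$ for some $j$ and $\beta\ne\beta'$, and vanishes on the other $e_{\chi' j'\beta''}$ and on $K_0(R_0)$. All flips exist, as differences of elements of $\mathcal D$ that extend the module of Lemma \ref{L5}. Let $\Phi_\chi$ be the rational span of the flips at $\chi$. It has dimension $2(M-1)$.

Call $\delta:K_0(R)\to\Z$ {\it popular} if $\tau+\delta\in\mathcal D$ for at least $M^{2n-3/2}$ elements $\tau\in\mathcal D$.

\begin{lemma}\label{L6}
Every flip is popular. If $\delta$ is popular, then $\delta(e_\chi)=0$ for all $\chi$.
\end{lemma}

\pf Let $\delta$ be a flip with value $-1$ on $e_{\chi j\beta'}$. Then $\tau+\delta\in\mathcal D$ whenever $\tau\in\mathcal D$ and $\tau(e_{\chi j\beta'})\ge1$. The module of Lemma \ref{L5} gives at least $M^{2n-1}/(n!)^2\ge M^{2n-3/2}$ such $\tau$.

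Now let $\delta$ be popular, so that $\delta(1)=0$. If $\delta$ does not vanish on all the $e_\chi$, then $\delta(e_\chi)<0$ for some $\chi$. For both $j=1$ and $j=2$ there is then a $\beta_j$ with $\delta(e_{\chi j\beta_j})<0$. If $\tau$ and $\tau+\delta$ lie in $\mathcal D$, the two multisets of $\tau$ at $\chi$ must contain $\beta_1$ and $\beta_2$ respectively. This leaves at most $dM^{2n-2}<M^{2n-3/2}$ choices for $\tau$, a contradiction. $\bullet$

\medskip

Let $\rho$ be a representation of $R$ on a space $E$. A {\it perturbation} of $\rho$ is a representation $\rho'$ on $E$ such that $\rho'(x)-\rho(x)$ has finite rank for every $x\in R$ (is compact, in the unitary setting). Such a pair has an {\it index} $K_0(R)\to\Z$, which sends an idempotent matrix $e$ to the Fredholm index of
$$\rho(e):\ {\rm im}\,\rho'(e)\to{\rm im}\,\rho(e).$$
This is the usual index of a quasihomomorphism \cite{C}. It is defined in the same way over a field, where $K_0$ of the ring of finite rank operators is also $\Z$.

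Let $L(\rho)$ be the rational span of those indices of perturbations of $\rho$ that are popular. The definition of $L(\rho)$ does not refer to the diagram.

\begin{lemma}\label{L7}
Let $\Sigma$ be the support of $\rho$ on $C$. Every element of $L(\rho)$ vanishes on $e_{\chi j\beta}$ for $\chi\notin\Sigma$, and $L(\rho)$ contains $\bigoplus_{\chi\in\Sigma}\Phi_\chi$ with codimension at most $d$.
\end{lemma}

\pf Let $\delta$ be a popular index of a perturbation $\rho'$, and let $\chi\notin\Sigma$. Then $\rho(e_{\chi j\beta})=0$, so $\delta(e_{\chi j\beta})$ is the rank of $\rho'(e_{\chi j\beta})$ and is nonnegative. The sum over $\beta$ is $\delta(e_\chi)=0$. This proves the first claim.

If $\chi\in\Sigma$ and $j\in\{1,2\}$, some $e_{\chi j\beta'}E$ is nonzero. Split a line off this summand and move it to the summand indexed by $\beta$. This is a perturbation whose index is a flip. As $j$ and $\beta$ vary, these flips span $\Phi_\chi$.

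Finally, restrict the elements of $L(\rho)$ to $K_0(R_0)$. The image lies in the span of $\mathcal D_0$, which has dimension at most $d$. By the first claim, the kernel lies in $\bigoplus_{\chi\in\Sigma}\Phi_\chi$. $\bullet$

\medskip

\noindent{\bf Proof of Proposition \ref{P4}:} Define the distance between subspaces $L$ and $L'$ to be the dimension of $(L+L')/(L\cap L')$. If $\rho$ and $\rho'$ have the same support on $C$, then $L(\rho)$ and $L(\rho')$ are at distance at most $2d<M$. If $\chi$ is in the support of $\rho$ but not of $\rho'$, then $\Phi_\chi\subset L(\rho)$ and $\Phi_\chi\cap L(\rho')=0$, so the distance is at least $2(M-1)\ge M$.

Every $K$-module extends to $K^N$. Hence $\nu(K)$ is the largest number of representations of $R$ whose subspaces $L(\rho)$ are pairwise at distance at least $M$. This number depends only on $R$, $n$ and $M$. $\bullet$

\section{Making Cliques Conjugate}

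The following proposition lets us imitate HNN extensions inside the class of Coxeter groups.

\begin{proposition}\label{P8}
Given a right-angled diagram $\Delta$ and a finite set of bijections $f:P\to P'$ between cliques of $\Delta$, one can compute a diagram $A\supset\Delta$ such that:
\begin{enumerate}
\item[(i)] For each $f$ and each sign vector $\chi$ on $P$, the idempotents $e_\chi$ and $e_{\chi\circ f^{-1}}$ are conjugate in $H_\Lambda(A)$.
\item[(ii)] Let $E$ be a nonzero $\Delta$-module of countable dimension, in any setting. Suppose that each $f$ carries the support of $E$ on $P$ onto its support on $P'$, and that these supports are connected under adjacency. Then the direct sum of countably many copies of $E$ extends to an $A$-module.
\end{enumerate}
\end{proposition}

\pf For each $f$, let $r=|P|$ and $\ell=16\cdot4^r$. Add new cliques $P^1,\ldots,P^{\ell-1}$, where $P^i=\{s^i:s\in P\}$, and put $s^0=s$ and $s^\ell=f(s)$. For $0\le i<\ell$, join $s^i$ to $s^{i+1}$ by an edge labeled $3$, and to $t^{i+1}$ by an edge labeled $2$ for each $t\ne s$. Add no other edges. The product of the commuting elements $T_{s^i}T_{s^{i+1}}$ ($s\in P$) conjugates each $T_{s^i}$ to $T_{s^{i+1}}$. This proves (i).

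We prove (ii) one $f$ at a time. A {\it tuple} on a space is a family of commuting idempotents indexed by $P$, and its joint eigenspaces are its {\it blocks}. Call tuples $(p_s)$ and $(p'_s)$ {\it neighbors} if $p_s$ and $p'_s$ satisfy (\ref{braid}), and $p_s$ commutes with $p'_t$, for all $s\ne t$. A tuple is a neighbor of itself. So we must show that the tuples given by $P$ and $P'$ are at distance at most $\ell$ in the graph of neighbors.

Let $\Sigma$ be the support of $E$ on $P$. Write the infinite multiple of $E$ as $E_1\oplus E_2$, where each $E_i$ is again an infinite multiple of $E$. On each $E_i$ the two tuples $\tau$ and $\tau'$ have infinite-dimensional blocks indexed by $\Sigma$, so $\tau'=g\tau g^{-1}$ for an automorphism $g$ of the space. We claim that if $\tau''$ is $\tau$ or $\tau'$, then $\tau\oplus\tau''$ and $\tau'\oplus\tau''$ are at distance at most $8\cdot4^r$. Passing from $\tau\oplus\tau$ to $\tau'\oplus\tau$ to $\tau'\oplus\tau'$ then finishes the proof.

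Put $\sigma=\tau\oplus\tau''$. For an automorphism $h$ of $E_1\oplus E_2$, let $|h|$ be the distance from $\sigma$ to $h\sigma h^{-1}$. Then $|hh'|\le|h|+|h'|$. An {\it exchange} is an involution that interchanges a subspace $U$ of a block $\chi$ of $\sigma$ with a subspace $U'$ of a block $\chi'$, and fixes pointwise a $\sigma$-invariant complement $Z$ of $U\oplus U'$ in which every block from $\Sigma$ is infinite-dimensional. If $\chi=\chi'$, an exchange $h$ has $|h|=0$.

Suppose that $\chi$ and $\chi'$ differ only at $s$, with $\chi(s)=-1$. Split off from the block $\chi'$ of $Z$ a copy $U''$ of $U$, and identify $U\oplus U'\oplus U''$ with $k^3\otimes U$. On this subspace $p_s={\rm diag}(1,0,0)$, $hp_sh^{-1}={\rm diag}(0,1,0)$, and the other $p_t$ are scalars. Let $X$ be a $3\times3$ idempotent of rank one with $X_{11}=X_{22}=\lambda$. Over a field, take the product of the column $(\lambda,\lambda,1-2\lambda)$ and the row $(1,1,1)$. In the unitary setting, take the projection onto $(\frac12,\frac12,\frac1{\sqrt2})$. For either diagonal matrix $p$ we have $pXp=\lambda p$ and $XpX=\lambda X$. So replacing $p_s$ by $X$ on this subspace gives a common neighbor of $\sigma$ and $h\sigma h^{-1}$. Thus $|h|\le2$.

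If $\chi$ and $\chi'$ are farther apart, take the copy $U''$, with infinite-dimensional complement, in the block of $Z$ that follows $\chi$ on a shortest path to $\chi'$ in $\Sigma$. Then $h=h_1h_2h_1$, where $h_1$ exchanges $U$ with $U''$ and $h_2$ exchanges $U''$ with $U'$. By induction on the length of the path, every exchange has $|h|\le4|\Sigma|$.

Finally, choose a subspace $E_3$ of one block of $E_2$, such that $E_3$ and a complement in that block are both infinite-dimensional. For an isomorphism $j:E_1\to E_3$, let $h_j$ interchange $E_1$ and $E_3$ by $j$ and fix a fixed $\sigma$-invariant complement. It is a product of $|\Sigma|$ exchanges, one for each block of $E_1$, so $|h_j|\le4\cdot4^r$. The product $h_{jg^{-1}}h_j$ acts as $g$ on $E_1$, preserves $E_3$, and fixes the complement. It therefore carries $\sigma$ to $\tau'\oplus\tau''$, which proves the claim. $\bullet$

\section{Systems of Constraints}

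A {\it system} is a right-angled diagram $\Theta$ with a finite list of sign vectors $\chi_j$ on cliques $Q_j$ of size four. Write $e_j=e_{\chi_j}$. The system is {\it inconsistent} if
$$1\in\sum_je_j\,\Z[{\textstyle\frac12}]W(\Theta).$$
It is {\it consistent} if, in every setting, some $\Theta$-module of countable dimension carries a nonzero idempotent operator $\pi$ with $\pi e_j=e_j\pi=0$ for all $j$. The ideal here is one-sided, so each $e_j$ is used only once however long the proof of inconsistency is.

\begin{lemma}\label{L9}
From a linear system one can compute a system that is inconsistent if $J=1$ and consistent if $J\neq1$.
\end{lemma}

\pf Let $\Theta$ be the join of two copies of the diagram of $W_0$ and a clique of four auxiliary vertices. Write $x'$ and $x''$ for the copies of a generator $x$. Consider the following involutions $\eta$ of $\Z[\frac12]W(\Theta)$: the element $x'x''$ for each $x$, and the element $(-1)^bx'_1\cdots x'_r$ for each relator $J^bx_1\cdots x_r$. The vertices occurring in $\eta$ lie in a clique of size four. Choose one, and put on the list every sign vector on it at which $\eta=-1$. The corresponding $e_j$ sum to $(1-\eta)/2$.

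Let $G$ be the group generated by the $\eta$. Identify $W_0\times\langle J\rangle$ with $W_0'\times\{\pm1\}$, where $W_0'$ is the first copy of $W_0$. Conjugation by $x'x''$ acts on this group as conjugation by $x'$, so $G$ contains the normal closure of the relators. If $J=1$, then $-1\in G$. The identity $1-gh=(1-h)+(1-g)h$ shows that $1-g$ lies in the right ideal generated by the $1-\eta$ for every $g\in G$. Taking $g=-1$ shows that the system is inconsistent.

If $J\ne1$, let $E_0$ be the subspace of $k\Gamma$, or of $\ell^2\Gamma$, on which $J$ acts as $-1$. Let $x'$ and $x''$ act by left and right multiplication by $x$, and let the auxiliary vertices act trivially. The space $E_0$ is a direct sum of lines indexed by $\Gamma/\langle J\rangle$. Let $\pi$ be the projection onto the line of the identity. Each $\eta$ permutes the lines and fixes that one pointwise, so $\eta\pi=\pi\eta=\pi$. Hence $\pi e_j=e_j\pi=0$. $\bullet$

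\medskip

We now bring all constraints into one shape. A {\it frame} is a clique of eight vertices divided into four ordered pairs $(a_1,b_1),\ldots,(a_4,b_4)$. For a sign vector $\chi$ on a frame, put
$$\omega(\chi)=\prod_{i=1}^4\frac{\chi(a_i)-\chi(b_i)}2\in\{0,1,-1\}.$$
So $\omega(\chi)=0$ exactly when the two signs in some pair agree. Also $\omega(-\chi)=\omega(\chi)$.

\begin{proposition}\label{P10}
From a system and a sign $\varepsilon=\pm1$ one can compute a right-angled diagram $\Delta_\varepsilon$, a clique $\Pi$ of size eight, a sign vector $\theta$ on $\Pi$ with four signs of each kind, and a finite set of frames $F$, each with a sign vector $\mu_F$ satisfying $\omega(\mu_F)=\varepsilon$, such that:
\begin{enumerate}
\item[(i)] If the system is inconsistent, then $e_\theta\in\sum_Fe_\theta e_{\mu_F}\Z[\frac12]W(\Delta_\varepsilon)$.
\item[(ii)] If $\varepsilon=-1$, or if the system is consistent, then in every setting some $\Delta_\varepsilon$-module of countable dimension has full support on $\Pi$ and support $\{\omega\ne1\}$ on every $F$.
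\end{enumerate}
\end{proposition}

\pf Write $Q_j=\{u_{j1},\ldots,u_{j4}\}$ and $\gamma_{ji}=-\chi_j(u_{ji})$. Add to $\Theta$ the vertices
$$\Pi=\{s_1,t_1,s_2,t_2,s_3,t_3,z_{+1},z_{-1}\}$$
and, for each $j$, a set $G_j=\{g_{j1},\ldots,g_{j4}\}$. Add just those edges that make each $\Pi\cup G_j$ and each $Q_j\cup G_j$ a clique. Let $\theta(s_i)=1$, $\theta(t_i)=-1$ and $\theta(z_\gamma)=\gamma$. There are two kinds of frame.
\begin{itemize}
\item $F_j$ has the pairs $(u_{ji},g_{ji})$ for $1\le i\le4$. Its sign vector is $\chi_j$ on $Q_j$ and $\gamma_{ji}$ on $g_{ji}$.
\item $F_{ji}$ has the pairs $(s_1,t_1)$, $(s_2,t_2)$, $(s_3,t_3)$ and $(z_{\gamma_{ji}},g_{ji})$. Its sign vector agrees with $\theta$ on the vertices from $\Pi$ and is $-\gamma_{ji}$ on $g_{ji}$.
\end{itemize}
In each case $\omega(\mu_F)\ne0$. Reverse the first pair if necessary to make it $\varepsilon$.

(i) Put $o_i=(1+\gamma_{ji}g_{ji})/2$. Then
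$$1=o_1o_2o_3o_4+\sum_i(1-o_i)o_1\cdots o_{i-1}.$$
We have $o_1o_2o_3o_4e_j=e_{\mu_{F_j}}$ and $e_\theta(1-o_i)=e_\theta e_{\mu_{F_{ji}}}$. So each $e_\theta e_j$ lies in the right ideal named in (i). By inconsistency, so does $e_\theta$.

(ii) Call a module {\it admissible} if its support on each frame avoids $\omega=1$. Direct sums preserve admissibility. So it suffices to find, for each sign vector $\chi$ that should occur, an admissible module of countable dimension in whose support it lies. Any assignment of signs to the vertices is a one-dimensional module.

If $\chi$ is a sign vector on $F_j$ with $\omega(\chi)\ne1$, extend it arbitrarily over $\Theta$, give $g_{j'i}$ the sign of $u_{j'i}$ for $j'\ne j$, and give $\Pi$ the sign $+1$. Then $\omega=0$ on all other frames.

If $\chi$ is a sign vector on $F_{ji}$ with $\omega(\chi)\ne1$, give every other vertex the sign $\chi(z_{\gamma_{ji}})$. Again $\omega=0$ on all other frames.

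Let $\chi$ be a sign vector on $\Pi$. If $\chi(z_{+1})=\chi(z_{-1})$, give all other vertices this sign. Then $\omega=0$ on every frame. Otherwise we may assume that $\chi(z_\gamma)=\gamma$, since changing the signs of all generators preserves admissibility.

If $\varepsilon=-1$, give $g_{ji}$ the sign $\gamma_{ji}$ and choose any signs on $\Theta$. Then $\omega=0$ on $F_{ji}$. On $F_j$, either some pair agrees or the sign vector is $\mu_{F_j}$, so $\omega\in\{0,-1\}$.

If the system is consistent, take a $\Theta$-module $E_0$ and an idempotent $\pi$ as in the definition. Let $g_{ji}$ act as $\gamma_{ji}(1-2e_j)$, and let $x\in\Pi$ act as $\chi(x)\pi+(1-\pi)$. These involutions commute where required, and $\chi$ lies in the support on $\Pi$. On $e_jE_0$ we have $g_{ji}=u_{ji}$. On the other joint eigenspaces of $Q_j$, some $u_{ji}$ has the sign $\gamma_{ji}$, which is the sign of $g_{ji}$ there. So $\omega=0$ throughout the support on $F_j$. On $\pi E_0$ both $g_{ji}$ and $z_{\gamma_{ji}}$ act as $\gamma_{ji}$, and on $(1-\pi)E_0$ we have $s_1=t_1$. So $\omega=0$ throughout the support on $F_{ji}$. $\bullet$

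\section{The Proof of Theorem 3}

Apply Proposition \ref{P10} twice. Let $\Delta_+$, with clique $\Pi_+$, come from $\varepsilon=1$ and the system of Lemma \ref{L9}. Let $\Delta_-$, with clique $\Pi_-$, come from $\varepsilon=-1$ and the inconsistent system consisting of all sixteen sign vectors on one clique of size four. Let $h$ be the larger of the two numbers of frames, and put $m=2h$. Note that $m\ge5$.

Let $C$ be one more frame, with pairs $(a_i,b_i)$, and let $\alpha$ interchange $a_1$ and $b_1$. Let $\xi$ be $+1$ on every $a_i$ and $-1$ on every $b_i$, and put $\xi'=\xi\circ\alpha$. Thus $\omega(\xi)=1$ and $\omega(\xi')=-1$.

Let $\Delta$ be the join of a clique $Y$ of size $m$ with the disjoint union of $\Delta_+$, $\Delta_-$ and $C$. Fix $y\in Y$. Let $A$ be the diagram given by Proposition \ref{P8} for the following bijections.
\begin{enumerate}
\item[(I)] All bijections $F\cup Y\to C\cup Y$ that map $Y$ to $Y$ and preserve $\omega$, where $F$ is $C$ or a frame of $\Delta_+$ or $\Delta_-$.
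\item[(II)] All bijections between the cliques $(C-\{c\})\cup Y$ for $c\in C$, and $\Pi_\pm\cup(Y-\{y\})$. These cliques all have $m+7$ vertices.
\end{enumerate}

\begin{lemma}\label{L11}
If $J\ne1$, then in every setting some $A$-module has support $\{\omega\ne1\}$ on $C$.
\end{lemma}

\pf Take the modules of Proposition \ref{P10}(ii) for $\Delta_+$ and $\Delta_-$, and a $C$-module with support $\{\omega\ne1\}$. After passing to infinite multiples we may identify the three underlying spaces. Tensor with the regular representation of $\langle Y\rangle$ to get a $\Delta$-module.

Its support on each $F\cup Y$ consists of the sign vectors with $\omega\ne1$ on $F$. This set is connected. Indeed, the vectors with $\omega=0$ form a union of subcubes, one for each pair and each common sign, and subcubes belonging to different pairs meet. Every other vector is adjacent to one with $\omega=0$. The support on each clique in (II) is full, because a sign vector on $C-\{c\}$ extends to one with $\omega=0$. Now apply Proposition \ref{P8}(ii). $\bullet$

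\medskip

The rest of the proof takes place in the monoid of projective modules over $H=H_\Lambda(A)$. The {\it weight} of a sign vector is its number of minus signs. For $\zeta$ of weight $w$ on $Y$, put
$$x_w=[e_\xi e_\zeta],\qquad x'_w=[e_{\xi'}e_\zeta].$$
By (I), these depend only on $w$. Reversing an even number of pairs preserves $\omega$. So (I) also gives $[e_\mu e_\zeta]=x_w$ for any sign vector $\mu$ on one of our frames with $\omega(\mu)=1$, and $[e_\mu e_\zeta]=x'_w$ if $\omega(\mu)=-1$.

By (II), all sign vectors of weight $j$ on the cliques listed there have the same class, which we call $f_j$. Forgetting a vertex of $C$ replaces an idempotent on $C\cup Y$ by its sum with the adjacent one, and this sum has class $f_j$ for the appropriate $j$.

\begin{lemma}\label{L12}
For $0\le w<m$ we have $f_{w+4}\le h(x'_w+x'_{w+1})$. If $J=1$, then also $f_{w+4}\le h(x_w+x_{w+1})$.
\end{lemma}

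\pf Let $\zeta$ have weight $w$ on $Y$. The idempotent $e_\zeta$ commutes with $\Delta_-$. By Proposition \ref{P10}(i), left multiplication by $e_\theta$ therefore maps $\bigoplus_Fe_{\mu_F}e_\zeta H$ onto $e_\theta e_\zeta H$. This surjection splits, so $[e_\theta e_\zeta]\le hx'_w$.

A sign vector of weight $w$ on $Y-\{y\}$ has two extensions to $Y$, of weights $w$ and $w+1$. Together with $\theta$ it has weight $w+4$. Adding the inequalities for the two extensions proves the first statement. If $J=1$, the same argument applies to $\Delta_+$. $\bullet$

\medskip

\noindent{\bf Proof of Theorem \ref{T3}(ii):} Forgetting $a_1$ shows that $x_w\le f_{w+4}$ for $w<m$, and forgetting $b_1$ shows that $x_m\le f_{m+3}$. By the first part of Lemma \ref{L12}, $[e_\xi]$ is bounded by a multiple of $[e_{\xi'}]$. So $e_\xi$ vanishes on every $A$-module on which $e_{\xi'}$ vanishes.

If $J\neq1$, then $\Sigma=\{\omega\ne1\}$ is a support by Lemma \ref{L11}. The set $\Sigma\circ\alpha=\{\omega\ne-1\}$ contains $\xi$ but not $\xi'$, so it is not a support. $\bullet$

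\medskip

For the other half, put
$$r=h\sum_{w=1}^{m-1}x_w,\qquad r'=h\sum_{w=1}^{m-1}x'_w.$$

\begin{lemma}\label{L13}
If $J=1$, then $x_w+r=x'_w+r$ and $x_w+r'=x'_w+r'$ for $0\le w\le m$.
\end{lemma}

\pf By Lemma \ref{L12}, $f_j\le r$ and $f_j\le r'$ whenever $5\le j\le m+2$. It suffices to find a class $c_w$, bounded by such an $f_j$, with $x_w+c_w=x'_w+c_w$. Fix $\zeta$ of weight $w$ on $Y$.

If $w\ge3$, let $c_w$ be the class of the sign vector that is $+1$ on both $a_1$ and $b_1$, agrees with $\xi$ on the other pairs, and is $\zeta$ on $Y$. Forgetting $b_1$ gives $x_w+c_w=f_{w+3}$. Forgetting $a_1$ gives $x'_w+c_w=f_{w+3}$. Forgetting $b_2$ gives $c_w\le f_{w+2}$, and $5\le w+2\le m+2$.

If $w\le2$, define $c_w$ in the same way but with $-1$ on both $a_1$ and $b_1$. Then $x_w+c_w=f_{w+4}=x'_w+c_w$. Forgetting $a_2$ gives $c_w\le f_{w+5}$, and $5\le w+5\le m+2$. $\bullet$

\medskip

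\noindent{\bf Proof of Theorem \ref{T3}(i):} Suppose $J=1$. Put $n_0=n_m=1$, and $n_w=\binom mw-h$ for $0<w<m$. In the latter range $n_w\ge m-h=h$. Then
\begin{align*}
[e_\xi]=\sum_w\binom mwx_w&=r+\sum_wn_wx_w\\
&=r+\sum_wn_wx'_w\\
&=r'+\sum_wn_wx'_w=[e_{\xi'}].
\end{align*}
The second line is obtained by converting one summand at a time in the presence of $r$, using Lemma \ref{L13}. The sum $\sum n_wx'_w$ contains $r'$ as a summand, and the third line is obtained by converting the summands of $r$ in the presence of $r'$.

Now let $\chi$ be any sign vector on $C$. If $\omega(\chi)\ne0$, then one of $[e_\chi]$ and $[e_{\chi\circ\alpha}]$ is $[e_\xi]$ and the other is $[e_{\xi'}]$, so they are equal. If $\omega(\chi)=0$, the signs agree on some pair $(a_i,b_i)$. When $i=1$ we have $\chi\circ\alpha=\chi$. Otherwise $\chi\circ\alpha$ is obtained from $\chi$ by reversing the first and the $i$th pair. This permutation preserves $\omega$, so $[e_\chi]=[e_{\chi\circ\alpha}]$ by (I).

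This proves Theorem \ref{T3}, and with it Theorem \ref{T1} and Corollary \ref{C2}. $\bullet$

\end{document}
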